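\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\id}{injdim}
\DeclareMathOperator{\Gid}{Gid}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Lto}{\mathcal{L}^{\perp}}
\newcommand{\Qco}{\mathfrak{Qco}}

\begin{document}

\title{Gorenstein Categories and Approximation by Cosyzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enochs, Estrada and Garc\'{\i}a Rozas proved that in a Gorenstein category the objects of finite projective dimension and the Gorenstein injective objects form a complete hereditary cotorsion pair, and that Gorenstein injective dimensions are bounded. We prove this by a finite induction, each step of which is one pushout and one embedding into an injective. The projective version follows by duality. We also give a short verification that the theorem applies to locally Gorenstein projective schemes.
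\end{abstract}
\maketitle

\section{Introduction}

Approximation of modules by those of $G$-dimension zero goes back to Auslander and Bridger \cite{ABr}. Auslander and Buchweitz \cite{ABu} showed that such approximations can be built by hand in an abelian category, once the object in question is known to have a finite resolution of the right kind. When there are enough projectives and enough injectives, that finiteness can be obtained by working with both kinds of resolution, as in Gedrich and Gruenberg \cite{GG} and Beligiannis and Reiten \cite[Chapter VII]{BR}.

Projective objects are scarce among sheaves. For this reason Enochs, Estrada and Garc\'{\i}a Rozas \cite{EEG} introduced Gorenstein categories, where one only asks for a generator of finite projective dimension. Their main result \cite[Theorem 2.24]{EEG} says that the class $\Lt$ of objects of finite projective dimension is the left half of a complete hereditary cotorsion pair, that the right half is the class of Gorenstein injectives, and that Gorenstein injective dimensions are bounded. The difficulty lies in completeness. They obtain it from a series of cardinality estimates, Kaplansky classes, Eklof's lemma on transfinite extensions, and a variant of Hovey's small object argument \cite[Theorem 6.5]{Ho}. Recently Estrada and Gillespie \cite{EG} proved that the Gorenstein injective cotorsion pair is complete in every Grothendieck category with generators of finite projective dimension. Their more general theorem rests on accessible categories and model structures on complexes.

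Here we prove the theorem of \cite{EEG} with none of these tools. The idea is to approximate by cosyzygies and to postpone any mention of Gorenstein injectives. Every object embeds in a $k$-th cosyzygy with cokernel in $\Lt$. This is trivial for $k=0$, and a pushout followed by an injective embedding raises $k$ by one. When $k$ reaches the dimension of the category, the $k$-th cosyzygies lie in $\Lto$, and completeness is proved. The whole argument consists of Lemmas \ref{props} and \ref{key} and the proof of Theorem \ref{main}. Its only inputs are the existence of enough injectives and the long exact sequences of $\Ext$.

The two moves in the induction are those of Auslander and Buchweitz \cite[Theorem 1.1]{ABu} and of Salce \cite{Sa}. What differs is the quantity on which we induct. The usual application of \cite{ABu} inducts on the Gorenstein injective dimension, whose finiteness is here part of what must be proved. We induct on the order of the cosyzygy, for all objects at once. The passage from completeness to complete injective resolutions is the standard splicing argument, as in \cite{EEG} and \cite{Gi}. Finally, Chen \cite[Section 3]{Ch} has already treated Gorenstein categories outside the Grothendieck setting, assuming exact coproducts, a generator and enough injectives. We have not compared his argument with ours and claim no priority over it. Theorem \ref{main} below does not require coproducts to exist.

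Results of \cite{EEG} are numbered as in the arXiv version. None of them is used in our proofs.

\section{Gorenstein Categories}

Throughout this section $\A$ is an abelian category with enough injectives, and $\Ext$ is computed from injective resolutions. We write $\pd X\leq n$ when $\Ext^i(X,-)=0$ for all $i>n$, and define $\id$ dually. For a class $\mathcal{F}$ of objects, $\mathcal{F}^{\perp}$ and ${}^{\perp}\mathcal{F}$ are its right and left orthogonals with respect to $\Ext^1$.

A pair $(\mathcal{F},\mathcal{C})$ is a \emph{cotorsion pair} if $\mathcal{F}^{\perp}=\mathcal{C}$ and ${}^{\perp}\mathcal{C}=\mathcal{F}$. It is \emph{complete} if every object $Y$ fits into exact sequences $0\to Y\to C\to F\to 0$ and $0\to C'\to F'\to Y\to 0$ with $F,F'\in\mathcal{F}$ and $C,C'\in\mathcal{C}$. It is \emph{hereditary} if $\Ext^i(\mathcal{F},\mathcal{C})=0$ for all $i\geq 1$. By the long exact sequences, $\mathcal{F}$ is then closed under kernels of epimorphisms and $\mathcal{C}$ under cokernels of monomorphisms.

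We call $C$ a \emph{$k$-th cosyzygy} (of $Z$) if there is an exact sequence
$$0\to Z\to E^0\to\cdots\to E^{k-1}\to C\to 0$$
with each $E^j$ injective. Every object is a $0$-th cosyzygy of itself. An object is \emph{Gorenstein injective} if it is a cycle object of an exact complex $\mathbf{E}$ of injectives such that $\Hom(I,\mathbf{E})$ is exact for every injective $I$. The \emph{Gorenstein injective dimension} $\Gid(Y)$ is the least $k$ for which a $k$-th cosyzygy of $Y$ is Gorenstein injective. Syzygies and Gorenstein projectives are the dual notions.

\begin{definition}[{\cite[Definition 2.18]{EEG}}]
Let $\A$ be a Grothendieck category and $\Lt$ its class of objects of finite projective dimension. Then $(\A,\Lt)$ is \emph{Gorenstein of dimension at most $n$} if
\begin{enumerate}
\item[1)] $\Lt$ is also the class of objects of finite injective dimension;
\item[2)] $\pd L\leq n$ and $\id L\leq n$ for every $L\in\Lt$;
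\item[3)] $\Lt$ contains a generator of $\A$.
\end{enumerate}
It is \emph{Gorenstein} if this holds for some $n$.
\end{definition}

We first isolate what we need from this definition.

\begin{lemma}\label{props}
If $(\A,\Lt)$ is Gorenstein of dimension at most $n$, then:
\begin{enumerate}
\item[(L1)] $\Lt$ contains the injectives and is closed under extensions, cokernels of monomorphisms and direct summands;
\item[(L2)] every object is a quotient of an object of $\Lt$;
\item[(L3)] $\pd L\leq n$ for every $L\in\Lt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Injectives lie in $\Lt$ by 1). The closure properties follow from the long exact sequence and the additivity of $\Ext$, and (L3) is part of 2). Let $U\in\Lt$ be a generator. Every object is a quotient of some coproduct $U^{(S)}$. Computing with an injective resolution gives $\Ext^i(U^{(S)},-)\cong\Ext^i(U,-)^S$, so $U^{(S)}\in\Lt$.
\end{proof}

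The next lemma replaces the set-theoretic part of \cite{EEG}.

\begin{lemma}\label{key}
Let $\Lt$ be a class satisfying {\rm (L1)} and {\rm (L2)}, and let $k\geq 0$. Then:
\begin{enumerate}
\item[$(a_k)$] every object $Y$ has an exact sequence $0\to Y\to C\to L\to 0$ with $C$ a $k$-th cosyzygy and $L\in\Lt$;
\item[$(b_k)$] every object $Y$ has an exact sequence $0\to C\to W\to Y\to 0$ with $C$ a $k$-th cosyzygy and $W\in\Lt$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a_0)$ take $C=Y$ and $L=0$.

$(a_k)\Rightarrow(b_k)$. Write $Y=P/K$ with $P\in\Lt$. By $(a_k)$ applied to $K$, there is a $k$-th cosyzygy $C\supseteq K$ with $C/K\in\Lt$. The pushout $W$ gives a diagram with exact rows
$$\begin{CD}
0 @>>> K @>>> P @>>> Y @>>> 0\\
@. @VVV @VVV @| @.\\
0 @>>> C @>>> W @>>> Y @>>> 0
\end{CD}$$
in which $P\to W$ is a monomorphism with cokernel $C/K$. So $W$ is an extension of two objects of $\Lt$, and $W\in\Lt$.

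$(b_k)\Rightarrow(a_{k+1})$. Write $Y=W/C$ as in $(b_k)$ and embed $W$ in an injective $E$. In the exact sequence
$$0\to Y\to E/C\to E/W\to 0,$$
the object $E/C$ is a $(k+1)$-th cosyzygy, and $E/W\in\Lt$ by (L1).
\end{proof}

We can now prove the theorem of Enochs, Estrada and Garc\'{\i}a Rozas.

\begin{theorem}\label{main}
Let $(\A,\Lt)$ be a Gorenstein category of dimension at most $n$. More generally, let $\A$ be any abelian category with enough injectives and $\Lt$ any class satisfying {\rm (L1)--(L3)}. Then $(\Lt,\Lto)$ is a complete hereditary cotorsion pair. The class $\Lto$ equals both the class of Gorenstein injective objects and the class of $n$-th cosyzygies. In particular $\Gid(Y)\leq n$ for every object $Y$.
\end{theorem}

\begin{proof}
If $C$ is an $n$-th cosyzygy of $Z$, then dimension shifting and (L3) give
\begin{equation}\label{shift}
\Ext^i(L,C)\cong\Ext^{i+n}(L,Z)=0\qquad(L\in\Lt,\ i\geq 1).
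\end{equation}
So $n$-th cosyzygies lie in $\Lto$, and $(a_n)$ and $(b_n)$ are the two sequences required for completeness. If $Y\in{}^{\perp}(\Lto)$, the sequence $(b_n)$ for $Y$ splits, so $Y$ is a summand of $W$ and lies in $\Lt$. Hence $(\Lt,\Lto)$ is a complete cotorsion pair.

Now let $Y\in\Lto$ and take $0\to C\to W\to Y\to 0$ from $(b_n)$. As $C$ and $Y$ lie in $\Lto$, so does $W$. An embedding of $W$ in an injective has its cokernel in $\Lt$ and therefore splits. Thus $W$ is injective. Since $C\in\Lto$, we can repeat this with $C$ in place of $Y$, and so on. Splicing the resulting sequences with an injective resolution of $Y$, we get an exact complex $\mathbf{E}$ of injectives having $Y$ as a cycle object.

Every cycle object of an exact complex of injectives is an $n$-th cosyzygy, and so lies in $\Lto$. Each injective $I$ lies in $\Lt$, so $\Hom(I,-)$ preserves the short exact sequences that make up $\mathbf{E}$. Hence $Y$ is Gorenstein injective. We have shown that
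$$\Lto\subseteq\{\text{Gorenstein injectives}\}\subseteq\{n\text{-th cosyzygies}\}\subseteq\Lto .$$
So the three classes coincide. This gives the bound on $\Gid$, and \eqref{shift} now says that the pair is hereditary.
\end{proof}

\noindent{\bf Remark.} In a Gorenstein category the pair is even functorially complete. Indeed, in Lemma \ref{key} we may take for $P\to Y$ the canonical map $U^{(\Hom(U,Y))}\to Y$, and for $W\to E$ a functorial injective embedding, which exists in every Grothendieck category \cite[Tag 079H]{St}. The other operations are kernels, cokernels and pushouts, so both sequences are then functorial in $Y$. The proof in \cite{EEG} also produces a set cogenerating the pair. That is not part of the statement of the theorem, and we do not reprove it.

\medskip
Since Theorem \ref{main} holds in abelian categories, it can be dualized. This recovers \cite[Theorem 2.25]{EEG}, which has a separate proof there.

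\begin{corollary}
Let $(\A,\Lt)$ be a Gorenstein category of dimension at most $n$ with enough projectives. Then $({}^{\perp}\Lt,\Lt)$ is a complete hereditary cotorsion pair, and ${}^{\perp}\Lt$ equals both the class of Gorenstein projective objects and the class of $n$-th syzygies. In particular all Gorenstein projective dimensions are at most $n$.
\end{corollary}

\begin{proof}
The class $\Lt$ contains the projectives and is closed under extensions, kernels of epimorphisms and summands. Every object embeds in an injective, which lies in $\Lt$, and $\id L\leq n$ for all $L\in\Lt$. These are (L1)--(L3) in $\A^{\rm op}$, so Theorem \ref{main} applies to $\A^{\rm op}$.
\end{proof}

\section{Quasi-coherent sheaves on projective schemes}

The motivating example \cite[Theorem 3.8]{EEG} can also be checked quickly. We use the same adjoint functors and generator as \cite{EEG}, but the \v{C}ech resolution takes the place of their inductions on supports.

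Let $A$ be a commutative noetherian ring and $X\subseteq\mathbf{P}^r(A)$ a closed subscheme. For $\emptyset\neq v\subseteq\{0,\dots,r\}$, let $U_v=\operatorname{Spec}R_v$ be the open subset of $X$ where the coordinates $x_i$ with $i\in v$ do not vanish. For $M$ in the Grothendieck category $\Qco(X)$ of quasi-coherent sheaves, put $M(v)=M(U_v)$. We assume that $X$ is \emph{locally Gorenstein}, meaning that each $R_v$ has finite self-injective dimension, and we let $d$ bound these dimensions. By Iwanaga's theorem \cite[Theorem 9.1.10]{EJ}, an $R_v$-module has finite projective dimension if and only if it has finite injective dimension, and then both are at most $d$.

The exact functor $M\mapsto M(v)$ has as right adjoint the direct image $D^v$ from $U_v$. It is given by $D^v(T)(w)=R_{v\cup w}\otimes_{R_v}T$ and so is exact. Hence $D^v$ preserves injective resolutions, and
\begin{equation}\label{adj}
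\Ext^i(M,D^v(T))\cong\Ext^i_{R_v}(M(v),T).
\end{equation}
Every $N\in\Qco(X)$ has the exact \v{C}ech resolution \cite[Lemma III.4.2]{Ha}
\begin{equation}\label{cech}
0\to N\to\bigoplus_{|v|=1}D^v(N(v))\to\cdots\to\bigoplus_{|v|=r+1}D^v(N(v))\to 0 .
\end{equation}

\begin{theorem}
The category $\Qco(X)$ is Gorenstein of dimension at most $d+r$. So every quasi-coherent sheaf on $X$ has Gorenstein injective dimension at most $d+r$.
\end{theorem}

\begin{proof}
Let $\Lt$ be the class of those $M$ for which every $M(v)$ has finite projective (equivalently, injective) dimension. If $M$ or $N$ lies in $\Lt$, then $\Ext^i_{R_v}(M(v),N(v))=0$ for all $v$ and all $i>d$. By \eqref{adj} and dimension shifting along \eqref{cech}, we get $\Ext^i(M,N)=0$ for $i>d+r$. So the objects of $\Lt$ have projective and injective dimension at most $d+r$.

Conversely, if $\pd M<\infty$ then $M\in\Lt$ by \eqref{adj}. To reach the same conclusion when $\id M<\infty$, it suffices to show that $E(w)$ is injective for every injective $E$ and every $w$. Embed each $E(v)$ in an injective $R_v$-module $I_v$. By \eqref{cech}, $E$ embeds in $\bigoplus_v D^v(I_v)$, and so is a summand of it. The module $D^v(I_v)(w)$ is a localization of an injective module over a noetherian ring, so it is injective over $R_{v\cup w}$. It is then injective over $R_w$, because $R_w\to R_{v\cup w}$ is flat. Hence $E(w)$ is injective.

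Finally, every quasi-coherent sheaf on $X$ is the union of its coherent subsheaves, and each of these is a quotient of a finite sum of sheaves $\mathcal{O}_X(k)$ \cite[Exercise II.5.15 and Corollary II.5.18]{Ha}. So $\bigoplus_{k\in\mathbb{Z}}\mathcal{O}_X(k)$ is a generator. Its sections over each $U_v$ form a free module, so it lies in $\Lt$. Thus $(\Qco(X),\Lt)$ is Gorenstein of dimension at most $d+r$, and Theorem \ref{main} gives the last assertion.
\end{proof}

\end{document}
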